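\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Set-up}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sT}{\mathscr{T}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Kos}{Kos}
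\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\MHM}{MHM}

\begin{document}

\title{Vanishing for higher multiplier ideals via cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14F17, 14F18, Secondary: 14D07, 14H42}
\keywords{Higher multiplier ideals, vanishing theorems, mixed Hodge modules, theta divisors.}

\begin{abstract}
We give a short proof of the Nadel-type vanishing theorem of Schnell and Yang for higher multiplier ideals. The theorem is deduced from Saito's direct image theorem for the map from a vector bundle to an affine cone. The proof uses no twisted or complex Hodge modules, no branched coverings, and no form of Kodaira vanishing. We also give a short proof of their application to singularities of theta divisors.
\end{abstract}

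\maketitle

\section{Introduction}

Let $D$ be an effective divisor on a smooth complex projective variety $X$ of dimension $n$, and set $L=\cO_X(D)$. Building on work of Saito \cite{Sa16}, Schnell and Yang \cite{SY} attach to $D$ a family of \emph{higher multiplier ideals} $\cI_{k,\alpha}(D)$. Their central result is a vanishing theorem for the graded pieces of this family, and its main application concerns theta divisors. In this note we give simpler proofs of both.

\subsection{The vanishing theorem}
We first recall the definitions. The canonical section $s$ of $L$ embeds $X$ in the total space of $L$. Let $(\cM,F)=s_+(\omega_X,F)$ be the filtered right $\sD$-module underlying $s_*\Q^H_X[n]$, so that $\gr^F_{-n+k}\cM=\omega_X\otimes L^k$ for $k\geq0$ and $F_{-n-1}\cM=0$. Let $V_\bullet\cM$ be the $V$-filtration along the zero section. If $\tau$ is a fiber coordinate, then $\tau\partial_\tau-\alpha$ is nilpotent on $\gr^V_\alpha\cM$; let $W_\bullet$ be its monodromy filtration. (In \cite{SY} the index of $W$ is shifted, which affects none of the statements below.) The ideals $\cI_{k,\alpha}(D)$ and the quotients $\cG_{k,\alpha}(D)=\cI_{k,\alpha}(D)/\cI_{k,<\alpha}(D)$, with their induced filtration $W$, are described by
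\begin{align*}
\gr^F_{-n+k}V_\alpha\cM&=\omega_X\otimes L^k\otimes\cI_{k,\alpha}(D),\\
\gr^F_{-n+k}\gr^W_\ell\gr^V_\alpha\cM&=\omega_X\otimes L^k\otimes\gr^W_\ell\cG_{k,\alpha}(D).
\end{align*}
The tangent sheaf $\sT_X$ acts on the sheaves in the second line, raising $k$ by one. The Koszul complex of this action, placed in degrees $-k,\dots,0$, is
\[
\gr^W_\ell K_{k,\alpha}(D)=\Bigl[\Omega_X^{n-k}\otimes\gr^W_\ell\cG_{0,\alpha}(D)\to\cdots\to\Omega^n_X\otimes L^k\otimes\gr^W_\ell\cG_{k,\alpha}(D)\Bigr].
\]

\begin{thm}[{\cite[Theorem 1.5]{SY}}]\label{thm:main}
Let $k\in\N$, $\ell\in\Z$ and $\alpha\in[-1,0]\cap\Q$. For any divisor $B$ on $X$ with $B+\alpha D$ ample,
\[
\HH^i\bigl(X,\gr^W_\ell K_{k,\alpha}(D)\otimes\cO_X(B)\bigr)=0\quad\text{for all } i>0.
\]
\end{thm}

The difficulty is that $D$ has no global equation, so $\gr^W_\ell\gr^V_\alpha\cM$ is in general not a $\sD_X$-module. Schnell and Yang develop a theory of twisted polarized complex Hodge modules, and check that the local polarizations on nearby cycles glue to a pairing with values in twisted currents. They then remove the twist on a non-characteristic Bloch--Gieseker covering and apply Kodaira--Saito vanishing for complex Hodge modules. Davis and Vilonen \cite{DV} prove the twisted vanishing theorem by another route, also in the complex theory, using a wall-crossing theorem for Hodge filtrations and induction on the dimension of the support.

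Our proof needs none of these tools. On a suitable $(\C^*)^2$-bundle over $X$, the section $s$ becomes a function, whose nearby and vanishing cycles are ordinary Hodge modules. The torus bundle is open in a vector bundle that maps properly to an affine space. Because $B+\alpha D$ is ample, the complex in Theorem~\ref{thm:main} is made of sections that vanish to positive order along one boundary divisor, and such sections belong to the extension by zero. The theorem then comes down to the vanishing of coherent cohomology on affine space. The complete argument is in \S\ref{sec:torus} and \S\ref{sec:proof}.

Several ingredients are familiar. Replacing twisted $\sD$-modules by modules on a torus bundle goes back to Beilinson and Bernstein \cite{BB}, and is the framework of \cite{DV}. Proposition~\ref{prop:cone} below is a form of the twisted vanishing theorems of \cite{SY,DV}; what we contribute is its proof. The link between Kodaira vanishing and local vanishing on a cone is classical. Step 1 of the proof is a variant of Steenbrink's vanishing theorem \cite{St}, in the form for Hodge modules due to Kebekus--Schnell \cite{KS} and Hiatt \cite{Hi}.

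\subsection{Application to theta divisors}
Suppose that $D$ is singular, and write its minimal exponent as $\tilde\alpha_D=k-\alpha$ with $k\in\N$ and $\alpha\in(-1,0]$. The top nonzero quotient $\gr^W_\ell\cG_{k,\alpha}(D)$ is the structure sheaf of a subscheme, called in \cite{SY} the \emph{center of minimal exponent}. We write $\Sing_m(D)$ for the set of points of multiplicity at least $m$, and put $\dim\emptyset=-\infty$.

\begin{thm}[{cf.\ \cite[Theorem 1.12]{SY}}]\label{thm:theta}
Let $(A,\Theta)$ be an indecomposable principally polarized abelian variety of dimension $g$, whose center of minimal exponent $Y$ has dimension one.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\tilde\alpha_\Theta\geq2$, then $\dim\Sing_m(\Theta)\leq g-2m$ for all $m\geq2$.
\item If $\tilde\alpha_\Theta<2$, then $Y$ is a smooth hyperelliptic curve, $(A,\Theta)$ is its Jacobian, and $\dim\Sing_m(\Theta)\leq g-2m+1$ for all $m\geq2$.
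\end{enumerate}
\end{thm}

Thus Casalaina-Martin's conjectural bound $\dim\Sing_m(\Theta)\leq g-2m+1$ holds for $(A,\Theta)$, and equality for some $m$ forces $A$ to be the Jacobian of the hyperelliptic curve $Y$. This is what is proved in \cite{SY}. The statement printed there also has $Y$ hyperelliptic in case (a), but that clause can fail; see Remark~\ref{rem:genus5}.

To identify $A$, Schnell and Yang use an Arakelov inequality for twisted Hodge modules, Castelnuovo's bound, and theorems of Ohbuchi, Matsusaka--Ran and Debarre. One can now also combine \cite{PP} with the recent Fourier--Mukai theorem of Meng--Popa \cite{MeP} and Huang--Jiang \cite{HJ}, which applies to subschemes of any dimension. We identify $A$ directly, using Riemann--Roch on $Y$ (Proposition~\ref{prop:curve}).

\section{Hodge modules on torus bundles}\label{sec:torus}

\subsection{Results from Saito's theory}
We use algebraic mixed Hodge modules with rational coefficients \cite[\S4]{Sa90} and right $\sD$-modules. By GAGA, it is enough to prove Theorem~\ref{thm:main} in the algebraic category. The $V$-filtration along a smooth divisor $\{t=0\}$ is increasing, with $t\partial_t-\beta$ nilpotent on $\gr^V_\beta$. For a local section $v$ and $\gamma\in\Q$, it follows that
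\begin{equation}\label{eq:eigen}
v\cdot t\partial_t=\gamma v\quad\Longrightarrow\quad v\in V_\gamma,
\end{equation}
since $v$ cannot have a nonzero class in $\gr^V_\beta$ for $\beta>\gamma$. We need four standard facts, in which all varieties are smooth.

\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Let $w$ be a regular function on $U$, and let $\cM_w$ be the direct image of $(\omega_U,F)$ under the graph embedding $U\to U\times\C$. Up to a shift of $F$, the filtered $\sD_U$-modules $\bigoplus_{-1\leq\beta<0}\gr^W_\ell\gr^V_\beta\cM_w$ and $\gr^W_\ell\gr^V_0\cM_w$ underlie pure Hodge modules, namely the graded pieces of the nearby and unipotent vanishing cycles \cite[\S5.1 and Th\'eor\`eme 5.4.3]{Sa88}.

\item\label{M2} Let $j$ be the inclusion of the complement of a smooth divisor, and let $(\cR,F)$ underlie a mixed Hodge module $R$ on that complement. Then $j_!R$ and $j_*R$ are mixed Hodge modules. The $\sD$-module underlying $j_*R$ is the sheaf direct image $j_*\cR$, and
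\[
F_pV_0(j_*\cR)=V_0(j_*\cR)\cap j_*F_p\cR.
\]
The morphism $j_!\cR\to j_*\cR$ is a filtered isomorphism on $V_{<0}$. See \cite[\S3.2]{Sa88} and \cite[Propositions 2.8 and 2.11]{Sa90}.

\item\label{M3} The functor $\gr^F_p\DR\colon D^b\MHM\to D^b_{\mathrm{coh}}$ is triangulated and commutes with direct images by projective morphisms \cite[\S2.3.7]{Sa88}, \cite[Theorems 2.14 and 4.3]{Sa90}. By definition, it takes a mixed Hodge module to a complex in degrees $\leq0$.

\item\label{M4} If a morphism $h$ has finite fibers and $R$ is a mixed Hodge module, then $H^ih_!R=0$ for $i>0$. This is the support condition for perverse sheaves \cite[Proposition 2.2.5]{BBD}.
\end{enumerate}

If a vector bundle $\cE$ acts on a graded $\cO$-module $G$ by commuting linear operators of degree one, we write
\[
\Kos_p(G,\cE)=\Bigl[\cdots\to G_{p-2}\otimes\textstyle\bigwedge^2\cE\to G_{p-1}\otimes\cE\to G_p\Bigr]
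\]
for the Koszul complex, with $G_p$ in degree $0$. Thus $\gr^F_p\DR(\cR)=\Kos_p(\gr^F\cR,\sT)$.

\subsection{Vanishing for eigensheaves}

\begin{setup}\label{setup}
Let $H_1,H_2$ be ample divisors on $X$, and write $uH=u_1H_1+u_2H_2$ for $u\in\Z^2$. Consider the torus bundle and the vector bundle
\[
U=\Spec_X\bigoplus_{u\in\Z^2}\cO_X(uH)\ \subseteq\ P=\Spec_X\bigoplus_{u\in\N^2}\cO_X(uH).
\]
We denote both projections to $X$ by $\sigma$; they are affine morphisms. Local generators $z_i$ of $\cO_X(H_i)$ are fiber coordinates on $P$. The divisors $E_i=\{z_i=0\}$ and the vector fields $\theta_i=z_i\partial_{z_i}$ are globally defined, and $U=P\setminus(E_1\cup E_2)$. The torus-invariant vector fields form a vector bundle $\cE$ on $X$, with local basis $\partial_{x_1},\dots,\partial_{x_n},\theta_1,\theta_2$. They are regular on $P$ and tangent to $E_1$ and $E_2$. We have $\sT_U=\sigma^*\cE$ and an exact sequence
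\begin{equation}\label{eq:atiyah}
0\to\cO_X\theta_1\oplus\cO_X\theta_2\to\cE\to\sT_X\to0.
\end{equation}
\end{setup}

\begin{prop}\label{prop:cone}
Let $(\cR,F)$ underlie a mixed Hodge module $R$ on $U$. Let $\cN$ be a direct summand of $\sigma_*\cR$, as a filtered $\cO_X$-module with $\cE$-action. Suppose that $\theta_1$ acts on $\cN$ by a negative rational number and that $\theta_2$ acts by zero. Then $\cE$ acts on $\gr^F\cN$ through $\sT_X$, and
\[
\HH^i\bigl(X,\Kos_p(\gr^F\cN,\sT_X)\bigr)=0\quad\text{for all } i>0 \text{ and } p\in\Z.
\]
\end{prop}

\begin{proof}
The first assertion holds because $\theta_1$ and $\theta_2$ preserve each $F_p\cN$. Let $j_2\colon U\to P\setminus E_1$ and $j_1\colon P\setminus E_1\to P$ be the inclusions. Consider the mixed Hodge module
\[
\widetilde R=j_{1!}\,j_{2*}R
\]
on $P$, with underlying filtered $\sD$-module $(\widetilde\cR,F)$.

\smallskip
\emph{Step 1: $\HH^i(P,\gr^F_p\DR\widetilde\cR)=0$ for $i>0$.}
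Choose $e$ such that $eH_1$ and $eH_2$ are very ample. Their global sections are functions on $P$, and bases of the two spaces of sections define a morphism $\pi\colon P\to\C^r$. The map $(\sigma,\pi)\colon P\to X\times\C^r$ is finite, being $(z_1,z_2)\mapsto(z_1^e,z_2^e)$ followed by the inclusion of a subbundle. Hence $\pi$ is projective. Outside $E_1$, the sections of $eH_1$ determine the image point in $X$, so $\pi j_1$ has finite fibers. By \ref{M4}, the complex
\[
\pi_*\widetilde R=(\pi j_1)_!\,j_{2*}R
\]
has cohomology only in degrees $\leq0$. By \ref{M3}, the same is true of $\mathbf R\pi_*\gr^F_p\DR\widetilde\cR\in D^b_{\mathrm{coh}}(\C^r)$. The claim follows because $\C^r$ is affine.

\smallskip
\emph{Step 2: $\HH^i(X,\Kos_p(\gr^F\cN,\cE))=0$ for $i>0$.}
Let $v$ be a local section of $F_p\cN$. View it first as a section of $j_{2*}\cR$. Since $v\theta_2=0$, it lies in $V_0$ along $E_2$ by \eqref{eq:eigen}, and so in $F_p(j_{2*}\cR)$ by \ref{M2}. Now view it as a section of $j_{1*}j_{2*}\cR$. Since its $\theta_1$-eigenvalue is negative, it lies in $V_{<0}$ along $E_1$. By \ref{M2}, it lifts uniquely to $V_{<0}\widetilde\cR$, and the lift lies in $F_p\widetilde\cR$. As $\cO_X$ and $\cE$ preserve $V_{<0}\widetilde\cR$, lifting commutes with their actions. We obtain filtered maps
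\[
\cN\to\sigma_*\widetilde\cR\to\sigma_*\cR\to\cN
\]
whose composition is the identity. Together with the inclusion $\cE\subseteq\sigma_*\sT_P$, they induce maps of complexes
\begin{align*}
\Kos_p(\gr^F\cN,\cE)&\to\sigma_*\gr^F_p\DR\widetilde\cR\\
&\to\sigma_*\gr^F_p\DR\cR=\Kos_p(\gr^F\sigma_*\cR,\cE)\to\Kos_p(\gr^F\cN,\cE),
\end{align*}
where the equality comes from $\sT_U=\sigma^*\cE$. The composition is again the identity. Since $\sigma$ is affine, Step 1 says that the second complex has no hypercohomology in positive degrees. Hence neither does the first.

\smallskip
\emph{Step 3: from $\cE$ to $\sT_X$.}
Put $K_p=\Kos_p(\gr^F\cN,\sT_X)$. This is zero for $p\ll0$, so we may argue by induction on $p$, as is done on abelian varieties in \cite{PS}. By \eqref{eq:atiyah}, there is a surjection $\Kos_p(\gr^F\cN,\cE)\to K_p$ whose kernel $K'$ is an extension of $K_{p-1}[1]^{\oplus2}$ by $K_{p-2}[2]$. For $i>0$, consider the exact sequence
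\[
\HH^i\bigl(X,\Kos_p(\gr^F\cN,\cE)\bigr)\to\HH^i(X,K_p)\to\HH^{i+1}(X,K').
\]
The left term vanishes by Step 2, and the right term by induction.
\end{proof}

\section{Vanishing for higher multiplier ideals}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\alpha=-a/m$ in lowest terms with $m\geq1$, choose integers $a',m'$ with $ma'-m'a=1$, and set
\[
H_1=mB-aD,\qquad H_2=m'B-a'D.
\]
Then $H_1$ is ample. After adding a large multiple of $(m,a)$ to $(m',a')$, so is $H_2$, and we are in Set-up~\ref{setup}. For $d=(m',-m)$ and $b=(a',-a)$, we have
\begin{equation}\label{eq:weights}
D=dH,\qquad B=bH,\qquad b+\alpha d=(1/m,\,0).
\end{equation}
In particular, $s\in H^0(X,\cO_X(dH))$ is a regular function $w$ on $U$. Locally $w=f(x)z^d$, where $f$ is an equation of $D$.

Let $t$ be the last coordinate on $U\times\C$. The formula $\tau=tz^{-d}$ identifies $U\times\C$ with $U\times_XL$. Under this identification, the graph of $w$ is the preimage of $s(X)$, the divisor $\{t=0\}$ is the preimage of the zero section, and $t\partial_t=\tau\partial_\tau$. The bundle $\omega_{U/X}$ is trivialized by the global form $\eta=d\log z_1\wedge d\log z_2$. So $\cM_w$ is the pullback of $\cM$; in the coordinates $(x,\tau,z)$ it is the external product $\cM\boxtimes\omega_{(\C^*)^2}$. The filtrations $V$ and $W$ are pulled back from $\cM$ by their uniqueness, and so is $F$, up to a shift of the index. Therefore
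\begin{equation}\label{eq:decomp}
\sigma_*\gr^W_\ell\gr^V_\alpha\cM_w=\bigoplus_{u\in\Z^2}\gr^W_\ell\gr^V_\alpha\cM\otimes\cO_X(uH)\,\eta
\end{equation}
as filtered $\cO_X$-modules, up to that shift.

Vector fields on $U$ act on the left-hand side through their lifts that annihilate $t$. In the coordinates $(x,\tau,z)$, the lift of $\partial_{x_j}$ is $\partial_{x_j}$, and the lift of $\theta_i$ is $z_i\partial_{z_i}-d_i\tau\partial_\tau$. Now $\tau\partial_\tau$ acts as $\alpha$ on $\gr^W_\ell\gr^V_\alpha\cM$, and a vector field acts on top forms as minus the Lie derivative. This gives
\[
(v\otimes z^u\eta)\cdot\partial_{x_j}=v\partial_{x_j}\otimes z^u\eta,\qquad
(v\otimes z^u\eta)\cdot\theta_i=-(u_i+\alpha d_i)\,v\otimes z^u\eta.
\]
Thus $\cE$ preserves every summand in \eqref{eq:decomp}. By \eqref{eq:weights}, the summand with $u=b$ is
\[
\cN=\gr^W_\ell\gr^V_\alpha\cM\otimes\cO_X(B),
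\]
and on it $\theta_1$ acts as $-1/m$ and $\theta_2$ as zero. By \ref{M1}, Proposition~\ref{prop:cone} applies to $\cN$. The formula for $\partial_{x_j}$ shows that $\gr^W_\ell K_{k,\alpha}(D)\otimes\cO_X(B)$ is one of the complexes $\Kos_p(\gr^F\cN,\sT_X)$, and the theorem follows.
\end{proof}

\section{Application: theta divisors}

In this section, $(A,\Theta)$ is an indecomposable principally polarized abelian variety of dimension $g$, and $L=\cO_A(\Theta)$. After a translation, we may assume that $\Theta=-\Theta$. We consider the following condition on a closed subscheme $Z\subseteq A$:
\begin{equation}\label{eq:IT}
H^i(A,\cI_Z\otimes L^2\otimes\rho)=0\quad\text{for all } i>0 \text{ and }\rho\in\Pic^0(A).
\end{equation}

\subsection{A criterion for Jacobians}
The idea of combining \eqref{eq:IT} with the symmetry of the Kummer map is due to Musta\c{t}\u{a} and Popa \cite[\S29]{MP1}. The connectedness argument below is that of \cite{SY}.

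\begin{prop}\label{prop:curve}
A subscheme $Z$ satisfying \eqref{eq:IT} is connected. If $Z$ is a smooth curve, then the induced homomorphism from its Jacobian to $A$ is an isomorphism of polarized abelian varieties.
\end{prop}

\begin{proof}
Let $\lambda\colon A\to\Pic^0(A)$ be the isomorphism $b\mapsto\cO_A(\Theta_b-\Theta)$, where $\Theta_b=\Theta+b$, and put $N_b=L^2\otimes\lambda(b)$. Then $N_b\cong\cO_A(2\Theta_a)$ for $2a=b$. So $N_b$ is base-point free, and the morphism that it defines is invariant under $x\mapsto b-x$ \cite[\S4.8]{BL}. Hence a section of $N_{x+y}$ that vanishes at $x$ also vanishes at $y$; if $x=y$, it vanishes there to second order. By \eqref{eq:IT}, every section of $N_b|_Z$ extends to $A$, and $H^1(Z,N_b|_Z)=0$. If $x$ and $y$ were in different connected components of $Z$, some section of $N_{x+y}|_Z$ would vanish at $x$ but not at $y$. So $Z$ is connected.

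Now let $Z$ be a smooth curve, and write $[x]$ for the divisor of a point $x\in Z$. Fix $y\in Z$. For $x\in Z$, the bundle $N=N_{x+y}|_Z$ is nonspecial and base-point free, and $[x]+[y]$ imposes exactly one condition on its sections. By Riemann--Roch,
\[
h^1(N(-[x]))=h^1(N(-[y]))=0,\qquad h^1(N(-[x]-[y]))=1.
\]
By Serre duality, the linear system $|\omega_Z([x]+[y])\otimes N^{-1}|$ therefore consists of a single divisor $\Gamma_x$, which contains neither $x$ nor $y$. By cohomology and base change, $x\mapsto\Gamma_x$ is a morphism from $Z$ to a symmetric power of $Z\setminus\{y\}$. The target is affine, so $\Gamma_x$ does not depend on $x$. Since it avoids every $x$, it is zero. Thus
\[
N_{x+y}|_Z\cong\omega_Z([x]+[y]),\quad\text{and hence}\quad\lambda(x-y)|_Z\cong\cO_Z([x]-[y]),
\]
where the second formula follows on dividing the first by its special case $x=y$.

Let $J=\Pic^0(Z)$, let $\iota\colon Z\to J$ be the map $x\mapsto\cO_Z([x]-[y])$, and let $u\colon J\to A$ be the homomorphism with $u(\iota(x))=x-y$. Since $\iota(Z)$ generates $J$, the last formula says that
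\[
\iota^*\circ(u^*\circ\lambda\circ u)=\mathrm{id}_J.
\]
With our sign convention for $\lambda$, the inverse of $\iota^*\colon\Pic^0(J)\to J$ is the canonical polarization of $J$ \cite[Lemma 11.3.1]{BL}. So $u$ is injective, and $\Theta$ pulls back to the canonical polarization. It follows that $A$ is the polarized product of $u(J)$ and $\ker(u^*\circ\lambda)$. As $A$ is indecomposable and $J\neq0$, the map $u$ is an isomorphism.
\end{proof}

\subsection{The center of minimal exponent}
We use the following known results.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The divisor $\Theta$ is reduced with rational singularities \cite[Theorem 1]{EL}, so $\tilde\alpha_\Theta>1$ \cite[Theorem 0.4]{Sa93} and $(A,\Theta)$ is log canonical.
\item\label{T2} For $\beta\in[-1,0)$, one has $\cI_{k,\beta}(\Theta)=\cO_A$ if and only if $\tilde\alpha_\Theta\geq k-\beta$; see \cite[(1.3.8)]{Sa16} or \cite[Theorem A$'$ and Corollary C]{MP2}.
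\item\label{T3} Let $I_k(\Theta)$ be the Hodge ideals, defined by $F_k\cO_A(*\Theta)=I_k(\Theta)\otimes L^{k+1}$. The subscheme defined by $I_1(\Theta)$ satisfies \eqref{eq:IT} \cite[Theorem 28.2]{MP1}. The ideals $I_1(\Theta)$ and $\cI_{1,-1}(\Theta)$ agree modulo $\cO_A(-\Theta)$ \cite[Theorem A$'$]{MP2}.
\item\label{T4} For a pure Hodge module with strict support $S$, the first nonzero step of the Hodge filtration is the direct image of a vector bundle on a resolution of $S$ \cite[\S3]{Sa91}.
\item\label{T5} The minimal exponent does not decrease on restriction to a general very ample hypersurface \cite[Lemma 7.5]{MP3}. It is at most $n/m$ for a divisor on a smooth $n$-fold with a point of multiplicity $m\geq2$ \cite[Theorem E]{MP2}.
\end{enumerate}

The next lemma is proved by the arguments of \cite[\S4.2 and \S5.2]{SY}, reduced to what we need.

\begin{lemma}\label{lem:center}
If $\tilde\alpha_\Theta<2$, then the center of minimal exponent $Y$ satisfies \eqref{eq:IT}, and is reduced and normal.
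\end{lemma}

\begin{proof}
Put $\alpha=1-\tilde\alpha_\Theta$, which lies in $(-1,0)$ by \ref{T1}. By \ref{T2}, we have $\cI_{1,\alpha}(\Theta)=\cI_{0,-1}(\Theta)=\cO_A$, and so
\begin{equation}\label{eq:G0}
\cG_{0,\beta}(\Theta)=0\quad\text{for } -1<\beta<0.
\end{equation}
Let $\ell$ be the top weight of $\cG_{1,\alpha}(\Theta)$, so that $\cO_Y=\gr^W_\ell\cG_{1,\alpha}(\Theta)$.

Both ideals compared in \ref{T3} contain $\cO_A(-\Theta)$. For $I_1(\Theta)$, this holds because $F_1\cO_A(*\Theta)$ contains $F_0\cO_A(*\Theta)=L$. For $\cI_{1,-1}(\Theta)$, it holds because $\tau\partial_\tau$ preserves $V_{-1}\cM$ and induces multiplication by $s$ from $\gr^F_{-g}\cM$ to $\gr^F_{-g+1}\cM$. So the two ideals are equal, and $\cI_{1,-1}(\Theta)\otimes L^2\otimes\rho$ has no higher cohomology.

The quotient $\cI_Y/\cI_{1,-1}(\Theta)$ is a finite iterated extension of sheaves $\gr^W_j\cG_{1,\beta}(\Theta)$ with $-1<\beta\leq\alpha$. By \eqref{eq:G0}, the complex $\gr^W_jK_{1,\beta}(\Theta)$ is the single sheaf $L\otimes\gr^W_j\cG_{1,\beta}(\Theta)$. Theorem~\ref{thm:main}, with $\cO_A(B)=L\otimes\rho$, now gives \eqref{eq:IT} for $Y$.

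For normality, work near $y\in Y$, where $\Theta$ has an equation. The module $\bigoplus_{-1<\beta<0}\gr^W_\ell\gr^V_\beta\cM$ underlies a pure Hodge module, a graded piece of the non-unipotent nearby cycles. By \eqref{eq:G0} it has $F_{-g}=0$, and the step $F_{-g+1}$ of its summand with $\beta=\alpha$ is $\cO_Y$. The projection onto this summand is $\sD$-linear, so it respects the decomposition by strict support. Since $\cO_{Y,y}$ is indecomposable, \ref{T4} shows that it is a direct summand of $(\mu_*\mathcal F)_y$, where $\mathcal F$ is a vector bundle on a resolution $\mu$ of an irreducible variety $S$.

Let $Q=\cO_{S,y}$, and let $\widetilde Q$ be its normalization. Then $(\mu_*\mathcal F)_y$ is a torsion-free $\widetilde Q$-module, so its $Q$-linear projectors are $\widetilde Q$-linear. Hence $\cO_{Y,y}$ is a $\widetilde Q$-module. It is also cyclic and torsion-free over $Q$, so it equals $Q$. Therefore $\cO_{Y,y}=Q=\widetilde Q$.
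\end{proof}

\subsection{Proof of Theorem \ref{thm:theta}}
Suppose that $\Sing_m(\Theta)$ has dimension $\delta\geq0$. Cutting with $\delta$ general very ample hypersurfaces leaves a point of multiplicity at least $m$ on a smooth variety of dimension $g-\delta$. By \ref{T5}, we get $\tilde\alpha_\Theta\leq(g-\delta)/m$. This proves (a).

In case (b), Lemma~\ref{lem:center} and Proposition~\ref{prop:curve} show that $Y$ is normal and connected, hence a smooth curve, and that $(A,\Theta)$ is its Jacobian. As $Y$ depends only on the pair $(A,\Theta)$, we have $Y=-Y$. The divisors $[x]+[-x]$ on $Y$ all have sum zero in $A$, so they are linearly equivalent. Also $g\geq2$, because $\Theta$ is singular. Thus $Y$ is hyperelliptic. Finally, Riemann's singularity theorem identifies $\Sing_m(\Theta)$ with $W^{m-1}_{g-1}(Y)$, which has dimension at most $g-2m+1$ by Martens' theorem \cite[Chapter IV, Theorem 5.1]{ACGH}. \qed

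\begin{remark}\label{rem:genus5}
In case (a), the curve $Y$ need not be hyperelliptic. On the Jacobian of a general curve of genus $5$, the injectivity of the Petri map shows that $\Theta$ has the local analytic equation $x_1x_4-x_2x_3$ at each singular point. So $\tilde\alpha_\Theta=2$ and $Y=\Sing(\Theta)=W^1_4$. This curve is a connected \'etale double cover of a smooth plane quintic \cite[Chapter VI, Exercises F]{ACGH}, and a hyperelliptic curve cannot cover such a quintic.
\end{remark}

\end{document}
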